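\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\GG{G}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Ree{Re}
\def\d{\mathrm{d}}
\def\w{\wedge}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Sph{\mathcal{S}}
\def\OO{\mathcal{O}_{\C\P^1}(-1)}
\def\ba{\mathbf{a}}

\begin{document}

\title{A short construction of the coassociative fibrations\\ of the Bryant--Salamon $\GG_2$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
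Karigiannis and Lotay showed that the three Bryant--Salamon $\GG_2$ manifolds, and their asymptotic cones, are fibred by asymptotically conical and conically singular coassociative 4-folds. We give a short proof. Over $\Sph^4$, each fibre is cut out of $\R^6$ by two polynomials. One complex linear relation shows that it is coassociative, and a rescaling carries it onto an affine quadric in $\C^3$. Over $\C\P^2$, a change of variable turns the coassociative condition into a polynomial vector field on a slab. The smooth fibres are the trajectories entering through the boundary, and on the complete manifold the singular fibres form the unstable manifold of a single saddle point. It follows that these singular fibres are modelled on the Lawson--Osserman cone, as Karigiannis and Lotay expected.
\end{abstract}

\tableofcontents

\section{Introduction}

Fibrations by coassociative 4-folds are expected to do for $\GG_2$ manifolds what special Lagrangian fibrations do for Calabi--Yau 3-folds, but explicit examples with holonomy $\GG_2$ are scarce. The basic ones are due to Karigiannis--Lotay~\cite{KL}. They live on the Bryant--Salamon manifolds~\cite{BS}
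\[
\mathbb{S}(\Sph^3),\qquad \Lambda^2_-(T^*\Sph^4),\qquad \Lambda^2_-(T^*\C\P^2),
\]
each of which has a family of torsion-free $\GG_2$-structures $\varphi_c$, $c>0$, and on the cones obtained by deleting the zero section and putting $c=0$. In this paper we reprove the three fibration theorems~\cite[Theorems 4.1, 5.1 and 6.1]{KL} for all $c\geq0$, and the fact that the fibres have conical ends. We use no result of~\cite{KL}.

\textbf{Summary of results and organization of the paper.} In \S\ref{sec:prelim} we fix notation and list the standard facts that we need. The spinor bundle, where there is almost nothing to prove, is treated in \S\ref{sec:S3}.

Section~\ref{sec:S4} concerns $\Lambda^2_-(T^*\Sph^4)$. The argument in~\cite{KL} expands $\varphi_c$ in seven adapted coordinates, integrates the resulting differential equations, and finds the topology of the fibres from the orbit types and the induced metric. We instead observe that, up to symmetry, all the fibres lie in one hypersurface, where $\varphi_c$ is the real part of a decomposable complex 3-form. There the fibres are visibly pseudoholomorphic, and each is diffeomorphic to a quadric $z_1^2+z_2^2+z_3^2=\mathrm{const}$. No differential equation is solved and no orbits are classified.

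Section~\ref{sec:CP2} concerns $\Lambda^2_-(T^*\C\P^2)$. Here no full set of first integrals is known when $c>0$, and~\cite{KL} proceeds by a phase plane analysis in five cases. We divide two of the fibre coordinates by a cosine. After this the coassociative condition is regular at the 2-dimensional orbits, and the size of the fibre coordinates is monotone along solutions, so that no phase portraits are needed. We also obtain two facts left open in~\cite{KL} for $c>0$: the generic fibre converges to its asymptotic cone with rate $-1$, and the singular fibres have Lawson--Osserman singularities.

We do not revisit the further topics of~\cite{KL} (hypersymplectic structures, harmonic 1-forms, thimbles and flat limits), nor the faster convergence of certain special fibres.

\textbf{Links to related work.} The group actions, the projection~\eqref{eq:pi}, the coframe~\eqref{eq:coframe} and the argument of \S\ref{sec:S3} are those of~\cite{KL}. The individual fibres over $\Sph^4$, with their first integrals and topology, were found earlier by Kawai~\cite{Kawai}. Acharya--Bryant--Salamon~\cite{ABS} describe them on the cone by twistor methods. Fibres which are plane bundles over a surface in the base go back to~\cite{KM,KLe}. Lemma~\ref{lem:foliation} is the invariant form of the Harvey--Lawson existence theorem~\cite{HL}; versions of it appear in~\cite{KL} and in Aslan--Trinca~\cite{AT}. Parity conditions at singular orbits and unstable manifolds are common tools in cohomogeneity one geometry; see for example~\cite{Lehmann}. Our contribution is the pair of models~\eqref{eq:F} and~\eqref{eq:V}, and the proofs based on them.

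\textbf{Coassociative fibrations.} Fibres are allowed to be singular and to meet, as in~\cite[Definition 1.2]{KL}.

\begin{dfn}\label{dfn:fib}
A \emph{coassociative fibration} of a $\GG_2$ manifold $M$ is a covering of $M$ by coassociative 4-folds $N_b$, indexed by a 3-dimensional space $\mathcal B$, with two properties. First, $N_b$ is smooth for $b$ in a dense open subset of $\mathcal B$. Second, on a dense open subset of $M$ the $N_b$ are the fibres of a smooth locally trivial fibration over a manifold contained in $\mathcal B$.
\end{dfn}

\section{Preliminaries}\label{sec:prelim}

We use two facts from~\cite{HL}. A 4-dimensional submanifold of a $\GG_2$ manifold $(M,\varphi)$ is coassociative, for one of its orientations, if and only if $\varphi$ vanishes on it. Also, the 1-form $\varphi(X,X',\cdot)$ has norm $|X\w X'|$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\subsection{The Bryant--Salamon structures}

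Let $N$ be $\Sph^4$ or $\C\P^2$, scaled to have scalar curvature $12$. An oriented orthonormal coframe $b_0,\dots,b_3$ gives a frame $\Omega_i=b_0\w b_i-b_j\w b_k$ of $\Lambda^2_-(T^*N)$, and hence fibre coordinates $\ba=(a_1,a_2,a_3)$. The Levi-Civita connection forms $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ of this bundle are the unique solution of
\begin{equation}\label{eq:conn}
\d\Omega_i+\Gamma_j\w\Omega_k-\Gamma_k\w\Omega_j=0.
\end{equation}
Put $\zeta=\d\ba+\Gamma\times\ba$, $r=|\ba|$ and $f=(c+r^2)^{1/4}$. The structure of~\cite{BS}, normalized as in~\cite{KL}, is
\begin{equation}\label{eq:BS}
\varphi_c=f^{-3}\zeta_1\w\zeta_2\w\zeta_3+2f\sum\zeta_i\w\Omega_i,\qquad g_c=f^{-2}\sum\zeta_i^2+2f^2g_N.
\end{equation}
Here $\sum\zeta_i\w\Omega_i=\d\tau$ for the tautological form $\tau=\sum a_i\Omega_i$. We write $M_c$ for the whole bundle if $c>0$, and for the complement of the zero section if $c=0$. Orientation-preserving isometries of $N$ preserve $\varphi_c$. The metric $g_0$ is a cone over the twistor space $\{r=1\}$, with radial coordinate $2r^{1/2}$.

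\subsection{Conical ends}

An end of a Riemannian manifold is \emph{asymptotically conical} (AC) with rate $\nu<0$ if it can be identified with the end $R\to\infty$ of a cone $\d R^2+R^2g'$ so that, for every $l$, the $l$th derivative of the difference of the metrics is $O(R^{\nu-l})$. It is \emph{conically singular} (CS) with rate $\nu>0$ if the same holds as $R\to0$. For functions of one variable $t$, the notation $O(t^\nu)$ will include the same bound on all the derivatives $(t\,\d/\d t)^l$.

\subsection{Invariant coassociative 4-folds}

\begin{lem}\label{lem:foliation}
Let $G=\SU(2)$ act freely on a $\GG_2$ manifold $(M',\varphi)$, preserving $\varphi$, and suppose that $\varphi$ vanishes on the orbits. Let $X_1,X_2,X_3$ span the tangent space to an orbit. Then the equations $\varphi(\,\cdot\,,X_j,X_k)=0$ define a smooth line field on $M'/G$, and the preimages of its integral curves foliate $M'$ by coassociative 4-folds.
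\end{lem}

\begin{proof}
Every bivector in a 3-dimensional space is decomposable. So a nontrivial combination of the three 1-forms equals $\varphi(X,X',\cdot)$ with $X\w X'\neq0$, and is nonzero. Their common kernel is therefore 4-dimensional. It contains the $X_i$, so it has a basis $Y,X_1,X_2,X_3$, and $\varphi$ vanishes on any three of these vectors.
\end{proof}

We also use the slice theorem for compact group actions; Whitney's theorem~\cite{Whitney} that a smooth even function of $t$ is a smooth function of $t^2$; and the unstable manifold theorem. The last says that, near a hyperbolic zero of a smooth vector field, the points whose backward trajectories remain nearby and converge to the zero form a smooth submanifold, tangent to the sum of the expanding eigenspaces.

\section{Spinor bundle of \texorpdfstring{$\Sph^3$}{S3}}\label{sec:S3}

\begin{thm}\label{thm:S3}
The projection to $\Sph^3$ is a coassociative fibration of $\mathbb S(\Sph^3)$ for $c>0$, and of its cone for $c=0$. The fibres are $\SO(4)$-invariant copies of $\R^4$ and $\R^4\setminus\{0\}$ respectively. They are AC with rate $-3$ if $c>0$, and are cones if $c=0$.
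\end{thm}

\begin{proof}
The 3-form of~\cite{BS} is $3\sqrt3(c+r^2)\,b_1\w b_2\w b_3+4\sqrt3\sum b_i\w\Omega_i$, where now the $b_i$ are a coframe on $\Sph^3$ and the $\Omega_i$ are vertical 2-forms. Each term contains some $b_i$, so it vanishes on the fibres. The symmetry group $\Sp(1)^3$ acts on $\mathbb H\times\Sph^3$ by $(a,x)\mapsto(q_1a\bar q_3,q_2x\bar q_3)$, and the stabilizer of $x$ acts on the fibre over $x$ as $\SO(4)$. With $R=3r^{2/3}$, the fibre metric $4(c+r^2)^{-1/3}g_{\R^4}$ equals $(1+27cR^{-3})^{-1/3}(\d R^2+\frac49R^2g_{\Sph^3})$.
\end{proof}

\section{Anti-self-dual 2-form bundle of \texorpdfstring{$\Sph^4$}{S4}}\label{sec:S4}

Let $\SO(3)\times\SO(2)$ act on $\Sph^4\subset\R^3\oplus\R^2$, and let $e_1,\dots,e_5$ be the standard basis. We write points of $M_c$ as $(p,\omega)$, where $\omega$ is extended to a 2-form on $\R^5$ by $\omega(p,\cdot)=0$. Define
\begin{equation}\label{eq:pi}
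\pi_c:M_c\to\R^3,\qquad \pi_c(p,\omega)=\big(\omega(e_4,e_5),\,2fp_4,\,2fp_5\big).
\end{equation}

\begin{thm}\label{thm:S4}
For every $c\geq0$, the map $\pi_c$ is an $\SO(3)$-invariant coassociative fibration.
\begin{itemize}
\item[(a)] If $c>0$, the fibres over the circle of radius $2c^{1/4}$ in $\{0\}\times\R^2$ are $(\R^+\times\R\P^3)\cup\{0\}$. All other fibres are smooth and diffeomorphic to $T^*\Sph^2$.
\item[(b)] If $c=0$, the fibre over the origin is $\R^+\times\R\P^3$. All other fibres are smooth and diffeomorphic to $T^*\Sph^2$.
\end{itemize}
\end{thm}

The map $\pi_c$ is $\SO(3)$-invariant and $\SO(2)$-equivariant. So it suffices to study the fibre $F$ over $(u,2k,0)$, where $u\in\R$ and $k\geq0$. All such fibres lie in the hypersurface $H=\{p_5=0\}$ of $M_c$.

\subsection{A hypersurface}

Along the equator $\Sph^3=\{p_5=0\}$, the vector $e_5$ is a parallel unit normal. Take $b_0=-\d p_5$ there, and let $E_1,E_2,E_3$ be the frame of $\Sph^3$ dual to $b_1,b_2,b_3$. Then $\omega\mapsto\xi=\omega(\cdot,e_5)=\sum a_iE_i$ identifies $\Lambda^2_-(T^*\Sph^4)|_{\Sph^3}$ with $T\Sph^3$, preserving norms and connections. Setting $P=fp$, we get
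\[
H=\{(P,\xi)\in\R^4\times\R^4: P\neq0,\ P\cdot\xi=0,\ |P|^4=c+|\xi|^2\},\qquad \pi_c|_H=(\xi_4,2P_4,0).
\]
On $H$ we have $\zeta_i=E_i\cdot\d\xi$, $fb_i=E_i\cdot\d P$ and $\Omega_i=-b_j\w b_k$. Extend the dot product complex bilinearly, and put
\[
Z=\d\xi+\sqrt{-2}\,f\,\d P,\qquad \theta_i=E_i\cdot Z=\zeta_i+\sqrt{-2}\,f^2b_i.
\]
Then~\eqref{eq:BS} becomes
\begin{equation}\label{eq:H}
\varphi_c|_H=f^{-3}\Ree(\theta_1\w\theta_2\w\theta_3),\qquad g_c|_H=f^{-2}\sum|\theta_i|^2=f^{-2}\big(|Z|^2-|p\cdot Z|^2\big).
\end{equation}
Writing $P=(A,k)$ and $\xi=(B,u)$ on $F$, so that $f^2=|A|^2+k^2$, we find
\begin{equation}\label{eq:F}
F=\{(A,B)\in\R^3\times\R^3:\ A\cdot B=-ku,\quad |A|^4+2k^2|A|^2-|B|^2=c+u^2-k^4\}.
\end{equation}
The condition $P\neq0$ has an effect only when $c=u=k=0$, in which case it deletes the origin.

\subsection{The fibration}

\begin{proof}[Proof of Theorem~\ref{thm:S4}]
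\emph{Topology.} We compare $F$ with the quadric
\[
Q_\delta=\{z=A+\sqrt{-1}\,B\in\C^3: z\cdot z=\delta\},\qquad \delta=c+u^2-k^4-2\sqrt{-1}\,ku.
\]
Its equations are those of~\eqref{eq:F}, with $|A|^4+2k^2|A|^2-|B|^2$ replaced by $|A|^2-|B|^2$. The flow $(A,B)\mapsto(e^sA,e^{-s}B)$ preserves the hypersurface $A\cdot B=-ku$, which is smooth away from the origin. Along a nonconstant flow line, both functions have positive derivative. They also have the same image, namely $\R$, $\R^+$ or $-\R^+$, according as $A,B\neq0$, $B=0$ or $A=0$. Hence $F\setminus\{0\}$ is a smooth 4-manifold, and sliding along the flow lines is a diffeomorphism $F\setminus\{0\}\to Q_\delta\setminus\{0\}$.

The origin satisfies either set of equations exactly when $\delta=0$, that is, when $u=0$ and $k^4=c$. If $\delta\neq0$, then $F\cong Q_\delta\cong Q_1$, and $(A,B)\mapsto(A/|A|,B)$ identifies $Q_1$ with $T^*\Sph^2$. If $\delta=0$, then $Q_0\setminus\{0\}$ consists of the orthogonal pairs of equal nonzero length, so it is $\R^+\times\SO(3)=\R^+\times\R\P^3$. When $c>0$, sliding extends to a homeomorphism at the vertex, since it preserves $|A||B|$. This gives (a) and (b).

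Sliding depends smoothly on $(u,k)$, and the quadrics with $\delta\neq0$ form a locally trivial family. Using the $\SO(2)$ action, we see that $\pi_c$ is locally trivial over the dense open set where $k>0$ and $\delta\neq0$.

\emph{The coassociative condition.} On $F\setminus\{0\}$, the form $Z=\d B+\sqrt{-2}\,f\,\d A$ takes values in $\C^3$. Differentiating~\eqref{eq:F} gives $A\cdot\d B+B\cdot\d A=0$ and $B\cdot\d B=2f^2A\cdot\d A$. Together these say that
\[
(B+\sqrt{-2}\,fA)\cdot Z=0.
\]
So at each point $Z$ takes values in a complex 2-plane. The $\theta_i$ are complex linear functions of $Z$, so $\theta_1\w\theta_2\w\theta_3=0$ on $F\setminus\{0\}$. By~\eqref{eq:H}, $F$ is coassociative.
\end{proof}

\subsection{Riemannian geometry on the fibres}

\begin{prop}
Every fibre of $\pi_c$ is AC with rate $-2$ to the cone $\pi_0^{-1}(0)$. If $c>0$, the singular fibres are CS with rate $2$, with cone $Q_0\subset\C^3$.
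\end{prop}

\begin{proof}
By~\eqref{eq:H},
\[
g_c|_F=f^{-2}|\d B|^2+2|\d A|^2-f^{-4}(A\cdot\d B)^2-2f^{-2}(A\cdot\d A)^2.
\]
Where $t=|A|>0$, the fibre is the $\SO(3)$ orbit of the curve
\[
A=te_1,\qquad B=-kut^{-1}e_1+\big((t^2+k^2)^2-c-u^2-k^2u^2t^{-2}\big)^{1/2}e_2.
\]
As $t\to\infty$ we have $f=t(1+O(t^{-2}))$ and $B=t^2(e_2+O(t^{-2}))$. The leading terms are the exact values for $c=u=k=0$, which proves the first claim. If $u=0$ and $k^4=c>0$, then as $t\to0$ we have $f=k+O(t^2)$ and $B=\sqrt2\,kt(e_2+O(t^2))$. So, up to a relative error $O(t^2)$, the metric is the Euclidean one on the orbit of the ray $\sqrt2A+\sqrt{-1}\,B/k=\sqrt2\,t(e_1+\sqrt{-1}\,e_2)$. This orbit is $Q_0\setminus\{0\}$.
\end{proof}

\section{Anti-self-dual 2-form bundle of \texorpdfstring{$\C\P^2$}{CP2}}\label{sec:CP2}

Let $G=\SU(2)$ act on $\C\P^2=\P(\C^2\oplus\C)$ through the first summand, and hence on $M_c$.

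\begin{thm}\label{thm:CP2}
For every $c\geq0$, there is a smooth 3-manifold $\mathcal B$ parametrizing $G$-invariant coassociative 4-folds in $M_c$ which, with the zero section added if $c>0$, form a coassociative fibration.
\begin{itemize}
\item[(a)] The fibres over a dense open subset of $\mathcal B$ are smooth and diffeomorphic to $\OO$. Each of them meets a 2-parameter family of other such fibres, precisely along its zero section $\C\P^1$.
\item[(b)] The remaining fibres over $\mathcal B$ form a subfamily of codimension $1$, which is a 2-sphere if $c>0$. Each is diffeomorphic to $\R^+\times\Sph^3$ and meets no other fibre.
\end{itemize}
\end{thm}

\subsection{A coframe and the SU(2) action}

For $\alpha\in\R$ put $\ell=\sin\alpha\,e_1+\cos\alpha\,e_3$ and $n=\cos\alpha\,e_1-\sin\alpha\,e_3$. Each orbit in $\C\P^2$ contains $[\ell]$ for a unique $\alpha\in[0,\frac\pi2]$. For $\gamma\in G$, use the unit vector $\gamma\ell$ to identify the tangent space at $[\gamma\ell]$ with $(\gamma\ell)^\perp$. The metric is twice the Hermitian one. Let $(b_0+\sqrt{-1}\,b_1,\,b_2+\sqrt{-1}\,b_3)$ be the unitary coframe dual to $(\gamma n,\gamma e_2)/\sqrt2$. Write the first column of $\gamma^{-1}\d\gamma$ as $\frac12(\sqrt{-1}\,\sigma_1,\,\sigma_2+\sqrt{-1}\,\sigma_3)$, so that $\d\sigma_i=\sigma_j\w\sigma_k$. Differentiating $\gamma\ell$ gives
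\begin{equation}\label{eq:coframe}
b_0=\sqrt2\,\d\alpha,\quad b_1=\tfrac1{\sqrt2}\sin\alpha\cos\alpha\,\sigma_1,\quad b_2=\tfrac1{\sqrt2}\sin\alpha\,\sigma_2,\quad b_3=\tfrac1{\sqrt2}\sin\alpha\,\sigma_3.
\end{equation}
Hence $\Omega_i=p_i\,\d\alpha\w\sigma_i-q_i\,\sigma_j\w\sigma_k$ and $\Gamma_i=-m_i\sigma_i$, where
\[
p=\sin\alpha\,(\cos\alpha,1,1),\qquad q=\tfrac12\sin^2\alpha\,(1,\cos\alpha,\cos\alpha),\qquad m=\big(\tfrac12(1+\cos^2\alpha),\cos\alpha,\cos\alpha\big).
\]
Indeed, \eqref{eq:conn} reduces to the identity $p_i+\d q_i/\d\alpha=m_jp_k+m_kp_j$. We obtain a smooth equivariant map $(\gamma,\alpha,\ba)\mapsto\sum a_i\Omega_i$ from $G\times\R\times\R^3$ onto the bundle, which is a diffeomorphism onto its image for $0<\alpha<\frac\pi2$.

At $\alpha=0$, the point $o=[e_3]$ is fixed. The group acts on $T_o\C\P^2$ as on $\C^2$, and on the fibre as $\SO(3)$. At $\alpha=\frac\pi2$, the stabilizer of $[e_1]$ is the diagonal circle. It acts with weight $-2$ along the orbit and weight $-1$ normal to it, fixes $a_1$, and rotates $(a_2,a_3)$ with weight $\pm1$. So $G$ acts freely on $M'=M_c\setminus\Sigma$, where
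\[
\Sigma=\{\alpha=0\}\cup\{\alpha=\tfrac\pi2,\ a_2=a_3=0\}.
\]
We regard $o$ as a point of the zero section. At every other point of $\Sigma$ the stabilizer is a circle $K$, and the slice is $\R\oplus\C^2$, with $K$ acting trivially on $\R$ and by scalar multiplication on $\C^2$. Note that $G\times_K\C$ is diffeomorphic to $\OO$.

The variables that we shall use on $\{0<\alpha<\frac\pi2\}/G$ are
\[
x=\sin^2\alpha,\qquad a=a_1,\qquad w=\frac{a_2+\sqrt{-1}\,a_3}{\cos\alpha},\qquad\text{so that}\quad r^2=a^2+(1-x)|w|^2.
\]
They range over the interior of the \emph{slab} $[0,1]\times\R\times\C$. The next lemma is the reason for this choice.

\begin{lem}\label{lem:closing}
Let $a(x)$ and $w(x)$ be smooth up to the endpoint $x=0$ or $x=1$, and suppose that the endpoint represents an orbit in $\Sigma\setminus\{o\}$. Then, near that orbit, the $G$-invariant 4-fold defined by $a(x),w(x)$ is smooth and equivariantly diffeomorphic to $G\times_K(\text{disc})$.
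\end{lem}

\begin{proof}
Let $y(\alpha)$ be the point with $\gamma=1$, $a_1=a(\sin^2\alpha)$ and $a_2+\sqrt{-1}\,a_3=w(\sin^2\alpha)\cos\alpha$. The element $-1\in G$ takes $(\ell,n,e_2)$ at $\alpha$ to $(\ell,-n,-e_2)$ at $-\alpha$, so $y(-\alpha)=(-1)\cdot y(\alpha)$. Replacing $\alpha$ by $\alpha+\pi$ reverses the signs of $\Omega_2$, $\Omega_3$ and $\cos\alpha$, so $y(\alpha+\pi)=y(\alpha)$. Thus, measuring $t$ from $\alpha=0$ or from $\alpha=\frac\pi2$, we have a smooth curve with $y(-t)=(-1)\cdot y(t)$ and $y'(0)\neq0$.

Work in a tubular neighbourhood $G\times_K(\R\oplus\C^2)$. The projection of $y$ to $G/K$ is even in $t$, so after multiplying by an even curve in $G$ we may assume that $y$ lies in the slice. Its $\R$ component is then even and its $\C^2$ component is odd. Therefore $y=(h_1(t^2),th_2(t^2))$, with $h_1,h_2$ smooth and $h_2(0)\neq0$. The $K$-orbit of $y$ is the smooth disc $z\mapsto(h_1(|z|^2),zh_2(|z|^2))$.
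\end{proof}

\subsection{SU(2)-invariant coassociative 4-folds}

Let $X_i$ be dual to $\sigma_i$, and let $Y$ be the velocity of a curve $(\alpha,\ba)$. We have $\zeta(Y)=\dot\ba$ and $\zeta(X_i)=-m_i\,\varepsilon_i\times\ba$, where $\varepsilon_i$ is the standard basis of $\R^3$. The vectors $\zeta(X_i)$ are all orthogonal to $\ba$, and $\d\tau$ has no $\sigma_1\w\sigma_2\w\sigma_3$ term. So $\varphi_c$ vanishes on the orbits, and Lemma~\ref{lem:foliation} applies to $M'$. Using $(\varepsilon_j\times\ba)\times(\varepsilon_k\times\ba)=a_i\ba$ and $r\dot r=2f^3\dot f$, we get
\begin{equation}\label{eq:ODE}
\varphi_c(Y,X_j,X_k)=2f\big(m_jm_ka_i\,\dot f/f-a_ip_i\dot\alpha-(a_iq_i)^{\textstyle\cdot}\big).
\end{equation}

If $\alpha\equiv\frac\pi2$, then $m_2=m_3=q_2=q_3=0$, and~\eqref{eq:ODE} vanishes when $a_1$ is constant. So the sets
\[
L_a=\{\alpha=\tfrac\pi2,\ a_1=a\}\subset M_c
\]
are coassociative. Each is $G\times_K\C\cong\OO$, except that for $c=0$ we have $L_0\cong\R^+\times\Sph^3$. The sets $L_a\cap M'$ are closed in $M'$, so they are complete leaves of the foliation. All other leaves therefore lie in $\{0<x<1\}$, where the vanishing of~\eqref{eq:ODE} reads
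\begin{equation}\label{eq:ODE2}
x\dot a+2a\dot x=(2-2x)\,a\,\dot f/f,\qquad x\dot w+2w\dot x=(2-x)\,w\,\dot f/f.
\end{equation}

\begin{lem}
Put $\lambda=2r^2+\frac12x|w|^2$ and $\mu=4f^4-(1-x)|w|^2$. The leaves in $\{0<x<1\}$ are the trajectories of the polynomial vector field
\begin{equation}\label{eq:V}
\dot x=(1-x)\lambda-\tfrac12x\mu,\qquad \dot a=\mu a,\qquad \dot w=(\lambda+\mu)w,
\end{equation}
and along these $\dot f=\lambda f$.
\end{lem}

\begin{proof}
Along~\eqref{eq:V} we have
\[
(f^4)^{\textstyle\cdot}=2\mu r^2+\big(2(1-x)\lambda-\dot x\big)|w|^2=\lambda\mu+(1-x)\lambda|w|^2=4\lambda f^4.
\]
So $\dot f=\lambda f$, and~\eqref{eq:ODE2} follows from $x\mu+2\dot x=2(1-x)\lambda$. The field is nowhere zero on this part of $M'/G$, since $\lambda>0$ if $r>0$, while $\dot x=-2cx$ if $r=0$.
\end{proof}

Written out, the coefficients are
\begin{equation}\label{eq:expand}
\begin{gathered}
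\lambda=2a^2+(2-\tfrac32x)|w|^2,\qquad \mu=4c+4a^2+3(1-x)|w|^2,\\
\dot x=2(1-2x)a^2+(1-x)(2-3x)|w|^2-2cx.
\end{gathered}
\end{equation}

\subsection{The trajectories}

The axis $a=w=0$ corresponds to the zero section, and we set it aside. Put $\varrho=a^2+|w|^2$. Three facts can be read off from~\eqref{eq:expand}.
\begin{itemize}
\item[(i)] On the slab, $\dot\varrho\geq 8a^4+|w|^4\geq\frac12\varrho^2$.
\item[(ii)] We have $\dot x=2\varrho$ on the face $x=0$, and $\dot x=-2(c+a^2)$ on the face $x=1$. So off the axis the field points strictly into the slab, except when $c=0$ along the invariant set $\{x=1,\,a=0\}$.
\item[(iii)] If $\frac23\leq x\leq1$, then $\dot x\leq0$.
\end{itemize}

Take a trajectory in the open slab. In forward time it stays there by (ii), $\varrho\to\infty$ by (i), and $x$ is bounded away from $1$ by (iii). As $\dot f=\lambda f>0$, it follows that $r$ \emph{increases strictly to infinity}.

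In backward time the trajectory is bounded, by (i). So either it meets a face transversally in finite time, or it remains in the open slab for all negative time. In the second case we call it \emph{trapped}, and (i) gives $\varrho\to0$.

\begin{lem}\label{lem:trapped}
The trapped trajectories form a nonempty 2-parameter family, which is a 2-sphere if $c>0$. They lie in $\{x\leq\frac23\}$ unless $c=a=0$.
\end{lem}

\begin{proof}
Let $c>0$. The backward limit set of a trapped trajectory is a compact invariant subset of the axis, where $\dot x=-2cx$. So it is the origin. This is a hyperbolic zero of~\eqref{eq:V}, with eigenvalue $-2c$ in the $x$ direction and $4c$ in the other three. Its unstable manifold is locally a graph $x=h(a,w)$ with $h(0)=0$ and $\d h(0)=0$. By invariance, the quadratic part $h_2$ of $h$ satisfies $8ch_2=2\varrho-2ch_2$. Thus
\begin{equation}\label{eq:h}
h=\frac{\varrho}{5c}+\text{higher order terms},
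\end{equation}
and the punctured graph lies in the open slab. The trapped trajectories are therefore exactly those in the unstable manifold. By (i), each crosses the small 2-sphere $\varrho=\epsilon$ in the graph exactly once.

Let $c=0$ and $a\neq0$. Put $z=w/a$ and divide the field by $a^2$, to get
\[
\dot x=2(1-2x)+(1-x)(2-3x)|z|^2,\qquad \dot z=\big(2+(2-\tfrac32x)|z|^2\big)z.
\]
As before, the trapped trajectories are those with $(x,z)$ in the unstable manifold of the zero $(\frac12,0)$, where the eigenvalues are $-4,2,2$. This manifold is a surface, so they fill a hypersurface in $(x,a,w)$-space.

Let $c=a=0$. Then $\dot x=(1-x)(2-3x)|w|^2$, so the trapped trajectories fill the hypersurface with boundary $\{a=0,\ x\geq\frac23\}$. The last claim follows from (iii), since in the first two cases the backward limit of $x$ is $0$ or $\frac12$.
\end{proof}

\subsection{The fibration}

\begin{proof}[Proof of Theorem~\ref{thm:CP2}]
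\emph{The base.} Let $M''$ be $M'$ with the zero section removed, and let $\mathcal B$ be the set of leaves in $M''/G$. On each of them, including those coming from the $L_a$, the function $r$ is a diffeomorphism onto an interval $(r_0,\infty)$. So following the leaves embeds each level set of $r$ in $M''/G$ as an open subset of every higher one. As the increasing union of these level sets, $\mathcal B$ is a smooth Hausdorff 3-manifold. The flow of a complete vector field spanning the line field trivializes $M''/G\to\mathcal B$ over each level set. Since $M''\to M''/G$ is a principal bundle, $M''\to\mathcal B$ is locally trivial with fibre $\R\times\Sph^3$.

\emph{The fibres.} Over $b\in\mathcal B$ we take the closure in $M_c\setminus\{o\}$ of the corresponding leaf in $M''$. We have already described the $L_a$. If a trajectory meets a face, it does so transversally, so $a$ and $w$ are smooth functions of $x$ up to that face. By Lemma~\ref{lem:closing}, the fibre is then a smooth disc bundle $G\times_K(\text{disc})$ with a collar $\R^+\times G$ attached. Hence it is $\OO$, and it meets $\Sigma$ precisely in its zero section. Along a trapped trajectory $r\to0$, and $x\to0$ if $c>0$. So the closure adds nothing, and the fibre is $\R^+\times G=\R^+\times\Sph^3$.

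By Lemma~\ref{lem:trapped}, the $\R^+\times\Sph^3$ fibres form a subfamily of codimension $1$. (If $c=0$, the extra fibre $L_0$ completes the family $\{a_1=0,\ x\geq\frac23\}$.) The complement of this subfamily is therefore dense. It is also open: meeting a face transversally is an open condition, and by the last claim of Lemma~\ref{lem:trapped} the trapped trajectories do not accumulate on any $L_a\cong\OO$.

\emph{Intersections.} Distinct fibres are disjoint in $M'$, where they are leaves of a foliation. The $\R^+\times\Sph^3$ fibres lie in $M'$, so they meet no others. An orbit in $\Sigma\setminus\{o\}$ is of one of two kinds.
\begin{itemize}
\item The orbit $\{\alpha=0,\ r=r_0\}$ is the zero section of the fibres whose trajectories start on the 2-sphere $\{x=0,\ \varrho=r_0^2\}$.
\item The orbit $\{\alpha=\frac\pi2,\ \ba=(a,0,0)\}$ is the zero section of $L_a$, and of the fibres whose trajectories start at $(1,a,w)$ with $w\in\C$. (If $a=w=0$, this trajectory gives $\C\P^2$ instead.)
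\end{itemize}
By (ii), these starting points all occur, and distinct ones give distinct fibres. So each such orbit lies on a 2-parameter family of $\OO$ fibres. Finally, if $c>0$ then the zero section contains $o$, and so the fibres cover $M_c$.
\end{proof}

\begin{remark}
For $c>0$, the 2-sphere of singular fibres contains two fibres with $w=0$ and a circle of fibres with $a=0$. These are absent from the tables in~\cite[\S6]{KL}, which does not affect the theorem stated there. The first two are also visible as the zero level of the first integral found in~\cite{KL} for the case $a_2=a_3=0$.
\end{remark}

\subsection{Riemannian geometry on the fibres}

\begin{prop}
Every fibre over $\mathcal B$ is AC with rate $-1$. The $\R^+\times\Sph^3$ fibres are cones or are CS with rate $1$. If $c>0$, their singularity is at $o$ and is modelled on the Lawson--Osserman cone.
\end{prop}

\begin{proof}
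Put $t=r^{1/2}$, so that as $t\to\infty$ we have $f=t(1+O(t^{-4}))$, and $g_c$ converges to $g_0$ with rate $-4$. An end of a fibre is the $G$-orbit of a curve $(t,y(t))$, where $y=(\alpha,\ba/r)$ lies in the twistor space. Suppose that $y=y_*+O(t^{-1})$ as $t\to\infty$, where $y_*$ has trivial stabilizer. Then the parametrization $(t,\gamma)\mapsto(t,\gamma y(t))$ shows that the end is AC with rate $-1$. If $c=0$ and $y=y_*+O(t)$ as $t\to0$, it shows likewise that the end is CS with rate $1$.

\emph{At infinity.} On $L_a$ we have $a_1/r=O(t^{-2})$. On a trajectory with $w=0$, we have
\[
f\frac{\d x}{\d f}=1-2x-\frac{cx}{f^4-c},
\]
so $x=\frac12+O(f^{-2})$. If $w\neq0$, then $\arg w$ and $\kappa=af/|w|$ are constant by~\eqref{eq:V}. Substituting $a^2=\kappa^2f^{-2}|w|^2$ and $|w|^{-2}=(\kappa^2f^{-2}+1-x)/(f^4-c)$ into~\eqref{eq:expand} gives
\begin{equation}\label{eq:dxdf}
f\frac{\d x}{\d f}=\frac{\dot x}{\lambda}=\frac{2(1-x)(2-3x)}{4-3x}+f^{-2}S(x,f^{-2}),
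\end{equation}
where $S$ is smooth for $0\leq x\leq1$ and large $f$, up to $f^{-2}=0$. Since $x$ is bounded away from $1$, we get $x\to\frac23$. In the time $\log f$, the system for $(x,f^{-2})$ has a sink at $(\frac23,0)$ with eigenvalues $-1$ and $-2$. So $x=\frac23+O(f^{-1})$, and also $a_1/r=O(f^{-1})$. The bounds on derivatives follow by differentiating the equations. In each case $y_*\notin\Sigma$.

\emph{At the singularity, $c=0$.} Here $t=f$. If $a\neq0$, then $z$ is a constant multiple of $f$, and $x$ is a smooth function of $z$ on the unstable manifold. So $y$ is smooth in $t$ at $0$. The fibre $L_0$ and those with $a=0$, $x\equiv\frac23$ are cones. If $a=0$ and $x>\frac23$, then~\eqref{eq:dxdf} holds with $S=0$. For $C=\cos\alpha$ it reads $f\,\d C/\d f=C(1-3C^2)/(1+3C^2)$, so $C=O(f)$. In each case $y_*\notin\Sigma$.

\emph{At the singularity, $c>0$.} By~\eqref{eq:V}, a trapped trajectory has the form $(a,w)=s(a_0,fw_0)$, with $(a_0,w_0)\neq0$ fixed and $s\to0^+$. Apply the implicit function theorem to $f^4=c+a^2+(1-h(a,w))|w|^2$. This makes $f$ a smooth function of $s$ at $0$. By~\eqref{eq:h}, $x$ is $s^2$ times a positive smooth function, so $\alpha$ is smooth in $s\geq0$ with nonzero derivative. The fibre is thus the $G$-orbit of a smooth curve leaving $o$, whose initial velocity $v$ has nonzero horizontal part and hence trivial stabilizer. In normal coordinates at $o$ this curve is $sv+O(s^2)$, so the fibre is CS with rate $1$ and cone $G\cdot\R^+v$. By~\eqref{eq:BS} and~\eqref{eq:h},
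\[
\frac{|v_{\mathrm{vertical}}|^2}{|v_{\mathrm{horizontal}}|^2}=\lim_{s\to0}\frac{f^{-2}r^2}{4f^2\alpha^2}=\frac54 .
\]
So the cone is the graph over $\C^2$ of a Hopf map with slope $\sqrt5/2$. This is the Lawson--Osserman cone~\cite{LO}, in the form given in~\cite[\S IV.3]{HL}.
\end{proof}

\begin{thebibliography}{KLe}

\bibitem[ABS]{ABS} B.~S. Acharya, R.~L. Bryant and S. Salamon, \emph{A circle quotient of a $G_2$ cone}, arXiv:1910.09518.

\bibitem[AT]{AT} B. Aslan and F. Trinca, \emph{On $G_2$ manifolds with cohomogeneity two symmetry}, Comm. Math. Phys. \textbf{405} (2024), 168.

\bibitem[BS]{BS} R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem[HL]{HL} R. Harvey and H.~B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem[KLe]{KLe} S. Karigiannis and N.~C.-H. Leung, \emph{Deformations of calibrated subbundles of Euclidean spaces via twisting by special sections}, Ann. Global Anal. Geom. \textbf{42} (2012), 371--389.

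\bibitem[KL]{KL} S. Karigiannis and J.~D. Lotay, \emph{Bryant--Salamon $\GG_2$ manifolds and coassociative fibrations}, arXiv:2002.06444.

\bibitem[KM]{KM} S. Karigiannis and M. Min-Oo, \emph{Calibrated subbundles in noncompact manifolds of special holonomy}, Ann. Global Anal. Geom. \textbf{28} (2005), 371--394.

\bibitem[Ka]{Kawai} K. Kawai, \emph{Cohomogeneity one coassociative submanifolds in the bundle of anti-self-dual 2-forms over the 4-sphere}, arXiv:1305.2786.

\bibitem[LO]{LO} H.~B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem[Le]{Lehmann} F. Lehmann, \emph{Geometric transitions with $\mathrm{Spin}(7)$ holonomy via a dynamical system}, arXiv:2012.11758.

\bibitem[W]{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

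\end{thebibliography}

\end{document}
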